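# Optimal skeleton Huffman trees as shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosolobov and Merkurev proved that, given $n$ positive weights, an optimal prefix-free code with the smallest possible skeleton tree can be constructed in $O(n^2\log n)$ time. Their proof rests on a structural analysis of all Huffman trees for the weights. We give a short, self-contained proof that does not use Huffman trees. The problem reduces to one shortest-path computation in an acyclic graph with two kinds of edges: "add $2^k$ leaves" and "pair up all trees". The algorithm uses $O(n^2)$ space, and it also solves a trade-off version of the problem.

## 1. The problem

Fix $n\ge 2$ symbols with positive weights $w_1,\dots,w_n$. A binary prefix-free code is represented by a *code tree*: a rooted binary tree $T$ whose $n$ leaves are labelled bijectively by the symbols. Its *cost* is
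$$c(T)=\sum_{i=1}^n w_i\cdot\operatorname{depth}_T(i).$$
The code is *optimal* if its cost is minimum.

A tree is *full* if every internal node has two children. It is *perfect* if it is full and all its leaves have the same depth. A *subtree* consists of a node and all its descendants. We call the maximal perfect subtrees of $T$ its *blocks*, and write $b(T)$ for their number. A single leaf is perfect, and any two subtrees are nested or disjoint, so every leaf lies in exactly one block.

The *skeleton* of $T$ is obtained by shrinking each block to its root. An *optimal skeleton tree* is a skeleton with the fewest nodes among the skeletons of all minimum-cost code trees. These trees need not be ones that Huffman's algorithm can produce.

**Theorem.** *An optimal skeleton tree for positive weights $w_1,\dots,w_n$, together with an optimal code that induces it, can be constructed in $O(n^2\log n)$ time and $O(n^2)$ space.*

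As usual for Huffman coding, a sum of weights occupies constant space, and additions and comparisons take constant time.

## 2. Previous work and what is new

Klein [5] introduced skeleton trees. Klein, Serebro and Shapira [6] posed the problem above and solved it for *fixed* codeword lengths, by splitting the codewords of each length into groups whose sizes are powers of two. The same grouping appears in the recent decoder of Żukowski [9, §2.2.4]. However, there can be exponentially many optimal choices of lengths, as follows from Golomb [4].

Kosolobov and Merkurev [7, Theorem 2] gave the first polynomial algorithm, with running time $O(n^2\log n)$. To our knowledge, this is still the best bound and theirs is its only published proof. That proof uses nine lemmas and has four stages:

1. It reduces from optimal codes to Huffman codes.
2. It classifies how nodes of equal weight can be spread over the levels of a Huffman tree.
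3. It derives a cubic dynamic program with five transition cases, and shows that every run is realized by a Huffman tree.
4. It accelerates the program by a dyadic decomposition of ranges and a second table, with $O(n^2\log n)$ entries.

The tree itself is then built by the algorithm of [6].

**What is new.** We prove the same theorem without any of these four stages. The proof consists of one recurrence and two short lemmas, which convert trees into paths and paths into trees. It invokes neither the result of [6], nor Huffman's algorithm, nor Kraft's inequality. As by-products, one table of $O(n^2)$ entries suffices, and any nonnegative linear trade-off between cost and skeleton size can be optimized (Section 4).

**Borrowed ideas.** Building a code tree level by level, recording only two counts and charging each level a sum of the smallest weights, is a standard technique. See Larmore and Przytycka [8], Golin and Rote [1], and the accounts in [2, 3]. Groups of $2^k$ leaves come from [6]. Our observation is that making the insertion of one such group a separate step does two jobs at once: the number of these steps measures the skeleton, and each state has only $O(\log n)$ transitions. Optimality of the code is then enforced by comparing costs first, so the optimal codes never have to be described.

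## 3. The proof

A minimum-cost code tree is full, because splicing out a node with one child lowers the cost. The skeleton of a full tree $T$ is a full tree with $b(T)$ leaves, so it has $2b(T)-1$ nodes. Our task is therefore:

> Among full code trees $T$, minimize the pair $(c(T),b(T))$ in lexicographic order.

Sort the weights so that $w_1\le\dots\le w_n$, and put $S_m=w_1+\dots+w_m$.

Define a directed graph $G$ whose vertices are $(0,0)$ and the integer pairs $(m,a)$ with $1\le a\le m\le n$. The vertex $(m,a)$ stands for a forest with $m$ leaves and $a$ trees. The following edges are present whenever both endpoints are vertices.

| Kind | Edge | Length |
|---|---|---|
| **add** ($k\ge 0$) | $(m,a)\to(m+2^k,\;a+2^k)$ | $(0,1)$ |
| **pair** ($a\ge 1$) | $(m,2a)\to(m,a)$ | $(S_m,0)$ |

Lengths are added coordinatewise. A *complete path* is a path from $(0,0)$ to $(n,1)$.

**Lemma 1 (tree to path).** *For every full code tree $T$ there is a complete path of length $(C,b(T))$ with $C\le c(T)$.*

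*Proof.* Let $h$ be the height of $T$. For $0\le d\le h$, let $F_d$ be the forest of subtrees rooted at depth $d$, and let $m_d$ be its number of leaves. Starting from the empty forest, build $F_h,F_{h-1},\dots,F_0=T$ in turn. To obtain $F_d$:

- If $d<h$, join the trees of $F_{d+1}$ in sibling pairs under their parents. This is possible because $T$ is full.
- Then, for each block whose leaves have depth $d$, add those leaves as one-node trees. Their number is a power of two.

The numbers of leaves and trees in the current forest trace a complete path. It has one add edge per block, and one pair edge of length $(S_{m_d},0)$ for each $d=1,\dots,h$.

Any $m$ symbols have total weight at least $S_m$. Also, a leaf of depth $\ell$ belongs to exactly $\ell$ of the forests $F_1,\dots,F_h$. Hence
$$C=\sum_{d=1}^h S_{m_d}\;\le\;\sum_{d=1}^h\ \sum_{i\text{ a leaf of }F_d}w_i\;=\;c(T).\qquad\square$$

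**Lemma 2 (path to tree).** *From a complete path of length $(C,B)$ one can build, in $O(n)$ time, a full code tree $T$ with $c(T)=C$ and $b(T)\le B$.*

*Proof.* Follow the path, maintaining at each vertex $(m,a)$ a forest of $a$ full trees whose leaves are the symbols $1,\dots,m$.

- At an add edge, create one-node trees for the next $2^k$ symbols. They form a new *batch*. A batch is *open* as long as it consists of at least two trees.
- At a pair edge, join all the trees in pairs under new roots, as follows. Pair the trees of each open batch among themselves; the batch now consists of the resulting trees. Pair all other trees arbitrarily.

By induction, each open batch consists of $2^j$ perfect trees of equal height, for some $j\ge1$. At a pair edge the total number of trees is even, so the number of trees outside open batches is even too. Thus the pairing is always possible.

At $(n,1)$ we have a single full code tree $T$. Each leaf is created at depth $0$. A pair edge leaving $(m,2a)$ increases the depths of the symbols $1,\dots,m$ by one, and so adds $S_m$ to the cost. Hence $c(T)=C$.

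No batch is open at the end, since only one tree remains. So each of the $B$ batches became a single perfect tree, which is a subtree of $T$. These $B$ subtrees cover all the leaves, and each lies inside a block. Hence $b(T)\le B$.

Keep the open batches and the other trees in lists. Each edge then takes time proportional to the number of nodes it creates, and $T$ has $2n-1$ nodes. $\square$

**Proof of the Theorem.** Write $\preceq$ for the lexicographic order. Let $P$ be a complete path of $\preceq$-minimum length, and let $T$ be the tree built from it by Lemma 2. Take any full code tree $T'$, and let $P'$ be its path from Lemma 1. Then
$$(c(T),b(T))\;\preceq\;\operatorname{length}(P)\;\preceq\;\operatorname{length}(P')\;\preceq\;(c(T'),b(T')).$$
So $T$ represents an optimal code, and its skeleton is an optimal skeleton tree.

It remains to find $P$. Order the vertices by increasing $m$, and for equal $m$ by decreasing $a$. Every edge goes forward in this order, and $\preceq$ is preserved by addition. So the distances $D(m,a)$ from $(0,0)$ can be computed in this order, from $D(0,0)=(0,0)$ and
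$$
D(m,a)=\min\Bigl\{\,D(m,2a)+(S_m,0),\ \ \min_{k\ge 0:\ 2^k\le a}\bigl[D(m-2^k,a-2^k)+(0,1)\bigr]\Bigr\}.
$$
Here minima are lexicographic, and terms that refer to non-vertices are omitted.

The table has $O(n^2)$ entries, each a minimum of at most $2+\log_2 n$ terms. Storing a minimizing predecessor with each entry gives $P$. Lemma 2 then gives $T$, and one bottom-up pass over $T$ finds its blocks and its skeleton. Including the initial sort, this takes $O(n^2\log n)$ time and $O(n^2)$ space. $\square$

## 4. Remarks

**An example.** Take the weights $2,2,3,3,4,5$ from [6, 7], for which $S_4=10$ and $S_6=19$. The path
$$(0,0)\xrightarrow{\text{add }4}(4,4)\xrightarrow{\text{pair}}(4,2)\xrightarrow{\text{add }2}(6,4)\xrightarrow{\text{pair}}(6,2)\xrightarrow{\text{pair}}(6,1)$$
has length $(10+19+19,\,2)=(48,2)$. Its tree has two blocks, with leaf weights $2,2,3,3$ and $4,5$, so its skeleton has three nodes. The Huffman tree also costs $48$, but its skeleton has seven nodes.

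**Size of the numbers.** A pair edge increases $m-a$, and an add edge leaves it unchanged. So every path has fewer than $n$ pair edges, and every computed cost is below $nS_n$. For integer weights, the algorithm thus needs only $O(\log n)$ more bits per number than the total weight does.

**Trading cost for size.** Neither lemma assumes that the code is optimal, so the same graph solves a more general problem. Let $s(T)$ be the number of nodes in the skeleton of $T$.

**Corollary.** *For any given $\lambda\ge0$, a code tree minimizing $c(T)+\lambda s(T)$ over all code trees can be found in $O(n^2\log n)$ time and $O(n^2)$ space.*

*Proof.* A node with one child lies in no perfect subtree. Splicing it out preserves every perfect subtree, so it increases neither $c$ nor $s$. We may therefore restrict to full trees, where the objective is $c(T)+2\lambda b(T)-\lambda$. Replace each edge length $(x,y)$ by the number $x+2\lambda y$. This is nondecreasing in both coordinates, so Lemmas 1 and 2 show, as before, that a shortest complete path yields a minimizer. $\square$

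## References

[1] M. J. Golin and G. Rote. A dynamic programming algorithm for constructing optimal prefix-free codes with unequal letter costs. *IEEE Transactions on Information Theory* 44(5), 1998.

[2] M. J. Golin, X. Xu and J. Yu. A generic top-down dynamic-programming approach to prefix-free coding. arXiv:0809.4577, 2008.

[3] M. J. Golin and Y. Zhang. A dynamic programming approach to length-limited Huffman coding. arXiv:0806.4899, 2008.

[4] S. W. Golomb. Sources which maximize the choice of a Huffman coding tree. *Information and Control* 45(3), 1980.

[5] S. T. Klein. Skeleton trees for the efficient decoding of Huffman encoded texts. *Information Retrieval* 3(1), 2000.

[6] S. T. Klein, T. C. Serebro and D. Shapira. Optimal skeleton Huffman trees. In *Proceedings of SPIRE*, 2017.

[7] D. Kosolobov and O. Merkurev. Optimal skeleton Huffman trees revisited. arXiv:2001.05239, 2020.

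[8] L. L. Larmore and T. M. Przytycka. Constructing Huffman trees in parallel. *SIAM Journal on Computing* 24(6), 1995.

[9] M. Żukowski. PivCo-Huffman. arXiv:2606.05765, 2026.
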